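\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\rank{\operatorname{rank}}
\newcommand\lrw{\operatorname{lrw}}
\newcommand\F{\mathbb F_2}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\theoremstyle{definition}
\newtheorem{QUE}{Question}

\begin{document}
\title{Coloring graphs of linear rank-width at most $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g(r)$ be the supremum of $\chi(G)/\omega(G)$ over all graphs $G$ of linear rank-width at most $r$. Ne\v set\v ril, Ossona de Mendez, Rabinovich, and Siebertz proved that $2^{\Omega(r)}\le g(r)\le 2^{O(r^2)}$ and asked for the growth rate of $g$. We show that it is single exponential: $2^{r-1}/(r+1)<g(r)\le 4^r$. In fact every such graph can be partitioned into $4^r$ induced cographs, and $3^{r-2}$ cographs may be necessary.

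We also prove that these graphs satisfy $\chi\le 2^r\omega^{1+2\log_2(r+1)}$. Hence the base $2$ in our lower bound is exact for graphs of clique number $2^{o(r/\log r)}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Linear rank-width is the path-like version of the rank-width of Oum and Seymour~\cite{OS2006}. It is small when the vertices can be lined up so that the edges across each cut of the line form a matrix of small rank. We study how far the chromatic number $\chi$ can exceed the clique number $\omega$ in such graphs. Precise definitions are given in Section~\ref{sec:prelim}.

Dvo\v r\'ak and Kr\'al'~\cite{DK2012} proved that on graphs of bounded rank-width, $\chi$ is bounded by a function of $\omega$. Bonamy and Pilipczuk~\cite{BP2020} showed that this function can be chosen to be a polynomial, and it cannot in general be linear. For linear rank-width the situation is better, because of the following theorem. Here $c(G)$ is the least number of induced cographs into which $G$ can be partitioned.

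\begin{THM}[Ne\v set\v ril, Ossona de Mendez, Rabinovich, and Siebertz~\cite{NORS2021}; see also~\cite{NORS2020}]\label{thm:nors}
If $G$ has linear rank-width at most $r$, then $c(G)\le 3(r+2)!\,2^{\binom{r+1}{2}}$.
\end{THM}

Cographs are perfect, and so $\chi(G)\le c(G)\,\omega(G)$. Therefore
\[
g(r)=\sup\left\{\frac{\chi(G)}{\omega(G)}:\lrw(G)\le r\right\}
\]
is finite and at most $2^{O(r^2)}$. The same authors showed that $g(r)\ge 2^{\Omega(r)}$, and they posed the problem of estimating the growth rate of $g$~\cite{NORS2021}. We prove that the exponent is linear in $r$.

\begin{THM}\label{thm:main}
For every positive integer $r$,
\[
\frac{2^{r-1}}{r+1}<g(r)\le 4^r .
\]
In particular, $g(r)=2^{\Theta(r)}$.
\end{THM}

The upper bound comes from a single exponential version of Theorem~\ref{thm:nors}, which is also optimal up to the base.

\begin{THM}\label{thm:cograph}
If $G$ has linear rank-width at most $r$, then $c(G)\le 4^r$. For every $r\ge3$ there is a graph $G$ of linear rank-width at most $r$ with $c(G)\ge 3^{r-2}$.
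\end{THM}

We do not determine the base of the exponential in Theorem~\ref{thm:main} for all graphs. We do determine it when the cliques are not very large, using a second upper bound that does not go through cographs.

\begin{THM}\label{thm:small}
If $G$ has linear rank-width at most $r$, then
\[
\chi(G)\le 2^r\,\omega(G)^{1+2\log_2(r+1)}.
\]
\end{THM}

The graphs giving the lower bound in Theorem~\ref{thm:main} have clique number at most $r+1$. This yields the following.

\begin{COR}\label{cor:small}
Suppose that $w(r)\ge r+1$ and $\log w(r)=o(r/\log r)$. Among graphs of linear rank-width at most $r$ and clique number at most $w(r)$, the maximum of $\chi$ and the maximum of $\chi/\omega$ are both $2^{r+o(r)}$.
\end{COR}

Table~\ref{table} compares these results with the earlier ones.

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c}
quantity & lower bound & upper bound & reference\\ \hline
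$\chi/\omega$ and $c$ & $2^{\Omega(r)}$ & $2^{O(r^2)}$ & \cite{NORS2020}, \cite{NORS2021}\\
$\chi/\omega$ & $2^{r-1}/(r+1)$ & $4^r$ & Theorem~\ref{thm:main}\\
$c$ & $3^{r-2}$ & $4^r$ & Theorem~\ref{thm:cograph}\\
$\chi$, if $\omega\le r+1$ & $2^{r-1}$ & $2^{r+O(\log^2r)}$ & Theorem~\ref{thm:small}, Proposition~\ref{prop:lowerchi}
\end{tabular}
\end{center}
\caption{Bounds on the worst case among graphs of linear rank-width at most $r$.}\label{table}
\end{table}

Both upper bounds start from a normal form: a graph with a layout of width $r$ is the sum, modulo $2$, of $r$ graphs for which the same layout has width at most $1$. This piece of linear algebra is known in other language. It underlies the product construction of minimal trellises by Kschischang and Sorokine~\cite{KS1995} and the Bruhat generator of a quasiseparable matrix, see Pernet and Storjohann~\cite{PS2018}. We include a short proof of the version that we need.

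Section~\ref{sec:prelim} collects the definitions, and Section~\ref{sec:tracks} establishes the normal form. In Section~\ref{sec:cograph} we find a partition into $4^r$ cographs. In Section~\ref{sec:small} we prove Theorem~\ref{thm:small}. Section~\ref{sec:lower} contains the two constructions and completes the remaining proofs. We end with a question in Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. We write $[n]=\{1,\dots,n\}$. All intervals are intervals of integers, so that for instance $(a,b]=\{a+1,\dots,b\}$. Matrices are over the field $\F$, and $\langle x,y\rangle=\sum_ix_iy_i$ for $x,y\in\F^r$. For $X\subseteq V(G)$ we write $\omega(X)$ for the clique number of the induced subgraph $G[X]$, with $\omega(\emptyset)=0$. A vertex is \emph{complete} to a set if it is adjacent to every vertex of that set. A family of sets is \emph{laminar} if any two members are disjoint or one contains the other.

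\subsection*{Cographs.}
A \emph{cograph} is a graph with no induced path on four vertices. The class of cographs is closed under induced subgraphs, disjoint unions and complements. Every cograph $H$ satisfies $\chi(H)=\omega(H)$~\cite{Seinsche1974}. The \emph{$c$-chromatic number} $c(G)$ is the least number of sets in a partition of $V(G)$ into sets that induce cographs~\cite{GN2010}. It is unchanged by complementation and does not increase in induced subgraphs. Coloring each part with its own colors gives
\begin{equation}\label{eq:cchi}
\chi(G)\le c(G)\,\omega(G).
\end{equation}

\subsection*{Linear rank-width.}
A \emph{layout} of a graph $G$ is a linear order of $V(G)$. Once a layout is fixed, we identify $V(G)$ with $[n]$ in its natural order. For an $n\times n$ matrix $M$ and $t\in[n-1]$, let $M^{(t)}$ be the submatrix with rows $1,\dots,t$ and columns $t+1,\dots,n$. Let $A$ be the adjacency matrix of $G$. The \emph{width} of the layout is the maximum of $\rank A^{(t)}$ over $t\in[n-1]$, or $0$ if $n=1$. The \emph{linear rank-width} $\lrw(G)$ is the least width of a layout of $G$.

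\section{A layout of width $r$ splits into $r$ tracks}\label{sec:tracks}

Let $B_1,\dots,B_r\subseteq[n]$. We call the elements of $B_i$ the \emph{breaks} of the $i$-th \emph{track}. Two vertices $u<v$ are \emph{$i$-linked} if no element of $B_i$ lies strictly between them. Note that if $u\le u'<v'\le v$ and $u,v$ are $i$-linked, then so are $u',v'$.

An \emph{$r$-track representation} of a graph $G$ on $[n]$ consists of sets $B_1,\dots,B_r\subseteq[n]$ and maps $p,q\colon[n]\to\F^r$ such that
\begin{equation}\label{eq:track}
A_{uv}=\sum_{i\,:\,u,v\text{ are $i$-linked}}p_i(u)\,q_i(v)\qquad\text{for all }u<v.
\end{equation}

\begin{PROP}\label{prop:tracks}
If the natural order is a layout of width at most $r$ of a graph $G$ on $[n]$, then $G$ has an $r$-track representation.
\end{PROP}

The proof is by Gaussian elimination. A \emph{piece} is a tuple $(a,b,x,y)$, where $1\le a<b\le n$ and $x,y\in\F^n$, the support of $x$ is contained in $[a,b)$, and the support of $y$ is contained in $(a,b]$. It \emph{covers} $t$ if $t\in[a,b)$.

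\begin{LEM}\label{lem:pieces}
Let $M$ be a strictly upper triangular $n\times n$ matrix. There is a finite list of pieces $(a_j,b_j,x^j,y^j)$ such that $M_{uv}=\sum_jx^j_uy^j_v$ for all $u<v$, and each $t\in[n-1]$ is covered by exactly $\rank M^{(t)}$ pieces of the list.
\end{LEM}

\begin{proof}
We apply induction to $\sum_t\rank M^{(t)}$. If $M=0$, take the empty list. Otherwise let $a$ be the first non-zero row, and let $b$ be the last column with $M_{ab}=1$. Put $x_u=M_{ub}$ and $y_v=M_{av}$ for $u,v\in[n]$. Then $(a,b,x,y)$ is a piece. Let $N$ be the strictly upper triangular matrix with $N_{uv}=M_{uv}+x_uy_v$ for $u<v$.

If $t<a$, then $x_u=0$ for all $u\le t$. If $t\ge b$, then $y_v=0$ for all $v>t$. In both cases $N^{(t)}=M^{(t)}$. If $a\le t<b$, then $M^{(t)}$ contains the entry $M_{ab}=1$, and $N^{(t)}$ arises from $M^{(t)}$ by subtracting the product of its column $b$ and its row $a$. Hence $\rank N^{(t)}=\rank M^{(t)}-1$. We add $(a,b,x,y)$ to the list that the induction hypothesis gives for $N$.
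\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tracks}]
Apply Lemma~\ref{lem:pieces} to the strictly upper triangular part of $A$. Each $t$ lies in at most $r$ of the intervals $[a_j,b_j)$. By coloring these intervals greedily from left to right, we can split the set of indices $j$ into $J_1,\dots,J_r$ so that the intervals $[a_j,b_j)$ with $j\in J_i$ are pairwise disjoint. Then the intervals $(a_j,b_j]$ with $j\in J_i$ are pairwise disjoint as well. Define
\[
B_i=\bigcup_{j\in J_i}\{a_j,b_j\},\qquad p_i(u)=\sum_{j\in J_i}x^j_u,\qquad q_i(v)=\sum_{j\in J_i}y^j_v.
\]

Fix $i$ and $u<v$. Suppose that $x^j_uy^j_v=1$ for some $j\in J_i$. Then $a_j\le u<v\le b_j$. So $j$ is unique, $u$ and $v$ are $i$-linked, and $p_i(u)=q_i(v)=1$.

Conversely, suppose that $u$ and $v$ are $i$-linked and $p_i(u)=q_i(v)=1$. Choose $j\in J_i$ with $x^j_u=1$. Since $b_j\in B_i$ and $b_j>u$, we have $v\le b_j$. Thus $v\in(a_j,b_j]$ and $y^j_v=q_i(v)=1$.

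It follows that $\sum_{j\in J_i}x^j_uy^j_v$ equals $p_i(u)q_i(v)$ if $u,v$ are $i$-linked, and equals $0$ otherwise. Summing over $i$ gives \eqref{eq:track}.
\end{proof}

\section{A partition into $4^r$ cographs}\label{sec:cograph}

We first treat the case in which the maps $p$ and $q$ play no role. Fix $B_1,\dots,B_r\subseteq[n]$. For $S\subseteq[r]$, let $H_S$ be the graph on $[n]$ in which two vertices are adjacent if and only if they are $i$-linked for an odd number of $i\in S$.

A track that passes over a whole interval uses up one unit of width inside that interval. Jeong, Kwon, and Oum~\cite{JKO2014} use this principle to bound linear rank-width from below. Here it drives an induction, in which the intervals are chosen like the phases in the analysis of paging algorithms~\cite{Fiat1991}.

\begin{LEM}\label{lem:phases}
For every $S\subseteq[r]$, we have $c(H_S)\le 2^{\abs S}$.
\end{LEM}

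\begin{proof}
The proof is by induction on $\abs S$. The graph $H_\emptyset$ has no edges, so assume that $S\neq\emptyset$.

Call an interval \emph{spanned} if there is an $i\in S$ such that any two of its vertices are $i$-linked. A single vertex is spanned. Partition $[n]$ from left to right into intervals $X_1,\dots,X_m$, where $X_j$ is the longest spanned interval starting at the first unused vertex $a_j$.

If $X_j$ is spanned by the track $i$, then $H_S[X_j]$ is the complement of $H_{S\setminus\{i\}}[X_j]$. So $c(H_S[X_j])\le 2^{\abs S-1}$ by the induction hypothesis.

For $j<m$, the vertices $a_j$ and $a_{j+1}$ are not $i$-linked for any $i\in S$, because otherwise $X_j\cup\{a_{j+1}\}$ would be spanned. Suppose that $u$ lies in an interval before $X_j$ and $v$ lies in an interval after $X_j$. Then $u<a_j<a_{j+1}\le v$, and so $u,v$ are not $i$-linked for any $i\in S$. Thus $H_S$ has no edge between $X_j$ and $X_k$ when $\abs{j-k}\ge2$.

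A disjoint union of cographs is a cograph. Hence $2^{\abs S-1}$ cographs suffice for all $X_j$ with $j$ odd together, and another $2^{\abs S-1}$ suffice for all $X_j$ with $j$ even.
\end{proof}

\begin{PROP}\label{prop:upper}
If $\lrw(G)\le r$, then $c(G)\le4^r$.
\end{PROP}

\begin{proof}
Take an $r$-track representation of $G$, which exists by Proposition~\ref{prop:tracks}. Give each vertex $v$ the \emph{type} $\tau(v)\in\{0,1,2\}^r$ defined by
\[
\tau_i(v)=
\begin{cases}
0&\text{if }p_i(v)=0,\\
1&\text{if }p_i(v)=1\text{ and }q_i(v)=0,\\
2&\text{if }p_i(v)=q_i(v)=1.
\end{cases}
\]
Let $W_\tau$ be the set of vertices of type $\tau$, and let $S(\tau)=\{i:\tau_i=2\}$. For $u,v\in W_\tau$, we have $p_i(u)q_i(v)=1$ exactly when $i\in S(\tau)$. By \eqref{eq:track}, $G[W_\tau]=H_{S(\tau)}[W_\tau]$. Lemma~\ref{lem:phases} now gives
\[
c(G)\le\sum_{\tau\in\{0,1,2\}^r}2^{\abs{S(\tau)}}=(1+1+2)^r=4^r.\qedhere
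\]
\end{proof}

\section{Graphs with small cliques}\label{sec:small}

This section proves Theorem~\ref{thm:small}. Throughout, $r\ge1$ and $G$ is a graph on $[n]$ with a fixed $r$-track representation. We pay a factor $2^r$ to make $p$ constant, and then we halve the clique number repeatedly. Each halving costs only a polynomial in $r$. Separating parts of large and small clique number is a familiar way to obtain polynomial bounds on $\chi$, see for example~\cite{CPST2013}.

\subsection{Segments}

For $t\in[n]$, let $\beta_i(t)$ be the largest element of $B_i$ that is less than $t$, or $0$ if there is none. A vertex $u<t$ is $i$-linked to $t$ if and only if $u\ge\beta_i(t)$. We cut $[t-1]$ immediately before each of $\beta_1(t),\dots,\beta_r(t)$, and call the resulting non-empty intervals the \emph{segments at time $t$}. There are at most $r+1$ of them. Two vertices $u<u'<t$ are in the same segment at time $t$ if and only if no $\beta_i(t)$ lies in $(u,u']$.

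\begin{LEM}\label{lem:segments}
\begin{enumerate}[\rm(i)]
\item If $s\le t$, then each segment at time $s$ is contained in a segment at time $t$. Consequently the family of all segments, at all times, is laminar.
\item Let $X$ be a set on which $p$ is constant, and let $S$ be a segment at time $v$. If $v$ has a neighbor in $S\cap X$, then $v$ is complete to $S\cap X$.
\end{enumerate}
\end{LEM}

\begin{proof}
Let $u<u'<s\le t$. If $\beta_i(t)\in(u,u']$, then $\beta_i(t)<s$ and so $\beta_i(s)=\beta_i(t)$. Thus vertices that are separated at time $t$ were already separated at time $s$, which gives (i). All vertices of $S$ are $i$-linked to $v$ for the same indices $i$, so (ii) follows from \eqref{eq:track}.
\end{proof}

\subsection{Halving the clique number}

Fix a set $X\subseteq[n]$ on which $p$ is constant, and suppose that $w=\omega(X)\ge2$. A set $Y\subseteq[n]$ is \emph{heavy} if $\omega(Y\cap X)>w/2$, and \emph{light} otherwise. Let $X_1$ be the set of vertices $v\in X$ for which there is a heavy segment $S$ at time $v$ such that $v$ is complete to $S\cap X$. Let $X_0=X\setminus X_1$.

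\begin{LEM}\label{lem:light}
The set $X_0$ can be partitioned into at most $r+2$ light sets.
\end{LEM}

\begin{proof}
Consider the family consisting of all light segments and all singletons. It is laminar, and its members are light because $w\ge2$. Its maximal members form a partition $\mathcal L$ of $[n]$ into light intervals.

For $L,L'\in\mathcal L$ with $L$ before $L'$, we say that $L$ \emph{conflicts} with $L'$ if $L$ contains a segment at time $\min L'$. At most $r+1$ members conflict with a given $L'$. So we can color $\mathcal L$ from left to right with $r+2$ colors in such a way that conflicting members get different colors. Give each vertex of $X_0$ the color of the member of $\mathcal L$ containing it.

Suppose that $u\in L\cap X_0$ is adjacent to $v\in L'\cap X_0$, where $L$ is before $L'$. Let $S$ be the segment at time $v$ containing $u$. By Lemma~\ref{lem:segments}(ii), $v$ is complete to $S\cap X$. Since $v\notin X_1$, the segment $S$ is light, and hence $S\subseteq L$. By Lemma~\ref{lem:segments}(i), the segment at time $\min L'$ containing $u$ is a subset of $S$. Therefore $L$ conflicts with $L'$.

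Thus each monochromatic clique of $G[X_0]$ lies in a single member of $\mathcal L$, and so has at most $w/2$ vertices.
\end{proof}

\begin{LEM}\label{lem:heavy}
The set $X_1$ can be partitioned into at most $2r(r+1)+1$ light sets.
\end{LEM}

\begin{proof}
For each $u\in X_1$, fix a heavy segment $S(u)$ at time $u$ such that $u$ is complete to $S(u)\cap X$. Put $m(u)=\max S(u)$, and let
\[
I(u)=\{i\in[r]:B_i\cap(m(u),u]\neq\emptyset\}.
\]
Let $\nu_i(u)$ be the least element of $B_i$ that is greater than $u$, or $\infty$ if there is none.

\smallskip\noindent(1) \emph{Let $u\in X_1$ and let $v>u$ be a neighbor of $u$. If $v>\nu_i(u)$ for all $i\in I(u)$, then $v$ is complete to $S(u)\cap X$.}

Indeed, for $i\in I(u)$ we have $\beta_i(v)\ge\nu_i(u)>u$. For $i\notin I(u)$, the set $B_i$ has no element in $(m(u),u]$. So no $\beta_i(v)$ lies in $(m(u),u]$, and $m(u)$ and $u$ are in the same segment at time $v$. This segment contains $S(u)$ by Lemma~\ref{lem:segments}(i), and Lemma~\ref{lem:segments}(ii) gives (1).

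\smallskip
For $b\in[n]$, consider the heavy segments that are contained in $[b-1]$ and occur at some time $t\ge b$. Let $\mathcal K_b$ be the set of inclusion-wise minimal ones. By Lemma~\ref{lem:segments}(i), the members of $\mathcal K_b$ are pairwise disjoint and each contains a segment at time $b$. Hence $\abs{\mathcal K_b}\le r+1$.

We now give each $u\in X_1$ a label and a heavy set $K(u)\subseteq S(u)$. If $I(u)=\emptyset$, then the label is $0$ and $K(u)=S(u)$. Otherwise choose $i\in I(u)$ with $\nu_i(u)$ maximum, and let $b$ be the largest element of $B_i\cap[u]$. Then $m(u)<b\le u$, so $S(u)$ contains a member of $\mathcal K_b$. Let $K(u)$ be such a member, say the $k$-th member of $\mathcal K_b$ from the left. The label of $u$ is $(i,\varepsilon,k)$, where $\varepsilon$ is the parity of $\abs{B_i\cap[u]}$. There are at most $2r(r+1)+1$ labels.

\smallskip\noindent(2) \emph{Let $C\subseteq X_1$ be a non-empty clique whose vertices have the same label, and let $u=\min C$. Then every $v\in C$ is complete to $K(u)\cap X$.}

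This is clear for $v=u$, so let $v>u$. If the label is $0$, then (1) applies. Suppose that the label is $(i,\varepsilon,k)$. If $v>\nu_i(u)$, then (1) applies again, by the choice of $i$. We cannot have $v=\nu_i(u)$, because then $\abs{B_i\cap[v]}=\abs{B_i\cap[u]}+1$. If $v<\nu_i(u)$, then $B_i\cap[v]=B_i\cap[u]$. So $u$ and $v$ use the same $b$, and $K(v)=K(u)$. This proves (2).

\smallskip
In (2), the set $K(u)\subseteq[u-1]$ is disjoint from $C$. Therefore $\abs C+\omega(K(u)\cap X)\le w$. As $K(u)$ is heavy, $\abs C<w/2$. Hence the vertices with any given label form a light set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
If $r=0$, then $G$ has no edges and the bound holds. Let $r\ge1$, take an $r$-track representation of $G$, and put $R=2(r+1)^2$. We claim that
\[
\chi(G[X])\le R^{\log_2\omega(X)}
\]
for every non-empty set $X$ on which $p$ is constant. This is clear if $\omega(X)=1$. Otherwise Lemmas~\ref{lem:light} and~\ref{lem:heavy} partition $X$ into at most $2r^2+3r+3\le R$ sets, each of clique number at most $\omega(X)/2$. The claim follows by induction on $\omega(X)$.

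The map $p$ takes at most $2^r$ values. Hence
\[
\chi(G)\le2^rR^{\log_2\omega(G)}=2^r\,\omega(G)^{1+2\log_2(r+1)}.\qedhere
\]
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Large chromatic number and small cliques}

Our first graphs are defined on pairs of orthogonal vectors. Ordered graphs on pairs of vectors, whose cliques are controlled by a triangular matrix, are known in Ramsey theory; see Brada\v c~\cite{Bradac2026}.

\begin{PROP}\label{prop:lowerchi}
For every $r\ge1$ there is a graph $G$ with $\lrw(G)\le r$, $\omega(G)\le r+1$ and $\chi(G)>2^{r-1}$.
\end{PROP}

\begin{proof}
Let $T=\{(x,y)\in\F^r\times\F^r:\langle x,y\rangle=0\}$. Then
\[
\abs T=2^r+(2^r-1)2^{r-1}>2^{2r-1}.
\]
Choose $N>2^{(r-1)\abs T}$. Fix any order on $T$, and order $V(G)=[N]\times T$ lexicographically. A vertex $(j,x,y)$ is adjacent to a later vertex $(j',x',y')$ if and only if $\langle x,y'\rangle=1$. Each matrix $A^{(t)}$ is a matrix of inner products of vectors in $\F^r$, so this layout has width at most $r$.

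Let $v_1<\dots<v_m$ be a clique, where $v_k=(j_k,x_k,y_k)$. The $m\times m$ matrix $M$ with $M_{k\ell}=\langle x_k,y_\ell\rangle$ has rank at most $r$. It has zeros on the diagonal and ones above it. Adding the all-ones matrix to $M$ gives a lower triangular matrix with ones on the diagonal, which has rank $m$. Thus $m\le r+1$.

Suppose that $G$ has a proper coloring with $2^{r-1}$ colors. By the choice of $N$, there are $j<j'$ such that $(j,x,y)$ and $(j',x,y)$ have the same color for every $(x,y)\in T$. This defines a coloring of $T$. Let $T'$ be one of its color classes. For $(x,y),(x',y')\in T'$, the vertices $(j,x,y)$ and $(j',x',y')$ are non-adjacent, and so $\langle x,y'\rangle=0$. Hence $T'\subseteq U\times U^\perp$, where $U$ is the span of $\{x:(x,y)\in T'\}$. This gives $\abs{T'}\le2^r$ and $\abs T\le2^{2r-1}$, a contradiction.
\end{proof}

\subsection{Graphs that need many cographs}

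Let $r\ge3$. Let $T$ be the set of sequences $\tau\in\{(0,1),(1,0),(1,1)\}^r$ with $\tau_{r-1}=\tau_r=(1,1)$, so that $\abs T=3^{r-2}$. We write $\tau_i=(p_i(\tau),q_i(\tau))$, and for $j\in[r]$ and $\tau,\sigma\in T$ we put
\[
M_j(\tau,\sigma)=\sum_{i\le j}p_i(\tau)\,q_i(\sigma)\in\F.
\]
For words $x,y\in[N]^r$, let $d(x,y)$ be the first position in which they differ, with $d(x,x)=r$. The graph $G_N$ has vertex set $[N]^r\times T$, ordered lexicographically. A vertex $(x,\tau)$ is adjacent to a later vertex $(y,\sigma)$ if and only if $M_{d(x,y)}(\tau,\sigma)=1$.

\begin{LEM}\label{lem:width}
The graph $G_N$ has linear rank-width at most $r$.
\end{LEM}

\begin{proof}
The term $p_i(\tau)q_i(\sigma)$ contributes to the adjacency of $(x,\tau)$ and a later vertex $(y,\sigma)$ exactly when $x$ and $y$ have the same prefix of length $i-1$. The vertices with a given prefix form an interval. For each $i$, at most one of these intervals meets both sides of a given cut. So the $i$-th terms contribute a matrix of rank at most $1$ to $A^{(t)}$.
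\end{proof}

\begin{LEM}\label{lem:path}
If $\tau,\sigma\in T$ are distinct, then the subgraph of $G_4$ induced on $[4]^r\times\{\tau,\sigma\}$ is not a cograph.
\end{LEM}

\begin{proof}
Let $j\le r-2$ be the first position in which $\tau$ and $\sigma$ differ, and let $\delta=\sum_{i<j}p_i(\tau)q_i(\tau)$. Let $H$ be the subgraph in question if $\delta=0$, and its complement if $\delta=1$. It suffices to find an induced four-vertex path in $H$. Adjacency in $H$ is given by the functions $M'_\ell=M_\ell+\delta$, and
\[
M'_j(\alpha,\gamma)=p_j(\alpha)\,q_j(\gamma)\qquad\text{for }\alpha,\gamma\in\{\tau,\sigma\}.
\]
After exchanging $\tau$ and $\sigma$ if necessary, there are two cases.

\smallskip\noindent(1) $\tau_j=(1,0)$ and $\sigma_j=(0,1)$.

Then $M'_j(\alpha,\gamma)=1$ only for $(\alpha,\gamma)=(\tau,\sigma)$. Take words $x^1<x^2<x^3<x^4$ any two of which first differ in position $j$. The vertices $(x^2,\sigma)$, $(x^1,\tau)$, $(x^4,\sigma)$, $(x^3,\tau)$ form an induced path in this order.

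\smallskip\noindent(2) $\tau_j=(1,1)$ and $\sigma_j\in\{(1,0),(0,1)\}$.

By the definition of $T$, we have $M'_{\ell+1}=M'_\ell+1$ for $\ell\in\{r-2,r-1\}$. So we can choose $\ell\in\{r-2,r-1\}$ with $M'_\ell(\sigma,\sigma)=1$. As $M'_j(\sigma,\sigma)=0$, we have $\ell>j$. Take words $x<y<z$, all having the letter $2$ in position $j$, with $d(x,y)=\ell+1$ and $d(x,z)=d(y,z)=\ell$. Then $(y,\sigma)$ and $(z,\sigma)$ are adjacent, and $(x,\tau)$ is adjacent to exactly one of them. So these three vertices induce a path with $(x,\tau)$ as an end.

Let $x'$ be obtained from $x$ by changing the letter in position $j$ to $1$ if $\sigma_j=(1,0)$, and to $3$ if $\sigma_j=(0,1)$. In the first case $(x',\tau)$ precedes the three vertices, and $M'_j(\tau,\gamma)=q_j(\gamma)$. In the second case it follows them, and $M'_j(\alpha,\tau)=p_j(\alpha)$. Either way, $(x',\tau)$ is adjacent to $(x,\tau)$ and to neither of the other two. This gives the required path.
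\end{proof}

\begin{PROP}\label{prop:lowercog}
If $N>3\abs T^{\abs T}$, then $c(G_N)\ge3^{r-2}$.
\end{PROP}

\begin{proof}
Suppose that $V(G_N)$ is colored with fewer than $\abs T$ colors so that each color class induces a cograph. For $x\in[N]^r$, let $\phi_x$ be the coloring of $T$ that gives $\tau$ the color of $(x,\tau)$. There are at most $\abs T^{\abs T}$ possible colorings $\phi_x$.

Call a word $x$ of length $r$ \emph{$\phi$-good} if $\phi_x=\phi$. Call a shorter word \emph{$\phi$-good} if at least four of its extensions by one letter are $\phi$-good. By the pigeonhole principle and downward induction on the length, every word is $\phi$-good for some $\phi$.

Fix $\phi$ such that the empty word is $\phi$-good. Starting from the empty word and repeatedly choosing four $\phi$-good extensions, we obtain an injection from $[4]^r$ to $[N]^r$ that preserves the order and the function $d$. Its image consists of words $x$ with $\phi_x=\phi$. This yields an induced copy of $G_4$ in which the color of $(x,\tau)$ is $\phi(\tau)$. Two distinct members of $T$ have the same color under $\phi$, contrary to Lemma~\ref{lem:path}.
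\end{proof}

The remaining statements of Section~\ref{sec:intro} now follow.

\begin{proof}[Proof of Theorem~\ref{thm:cograph}]
The upper bound is Proposition~\ref{prop:upper}. The lower bound follows from Lemma~\ref{lem:width} and Proposition~\ref{prop:lowercog}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:upper} and \eqref{eq:cchi} give $g(r)\le4^r$. The graph of Proposition~\ref{prop:lowerchi} shows that $g(r)>2^{r-1}/(r+1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
By Theorem~\ref{thm:small}, both maxima are at most $2^{r+O(\log w(r)\log r)}$, which is $2^{r+o(r)}$. By Proposition~\ref{prop:lowerchi}, both exceed $2^{r-1}/(r+1)$.
\end{proof}

\section{Concluding remarks}\label{sec:final}

The three upper bounds also hold for graphs of linear clique-width at most $r$. Indeed, order the vertices as they are created by a linear expression with $r$ labels. Vertices that share a label at some stage have the same neighbors among the vertices created later, so this layout has width at most $r$.

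We have shown that $\log g(r)=\Theta(r)$, but a gap remains between the bases $2$ and $4$.

\begin{QUE}
Is $g(r)=2^{r+o(r)}$?
\end{QUE}

By Theorem~\ref{thm:small}, a negative answer requires graphs of clique number $2^{\Omega(r/\log r)}$. By Theorem~\ref{thm:cograph}, a positive answer cannot be obtained from a bound on the $c$-chromatic number.

\begin{thebibliography}{99}

\bibitem{BP2020}
Marthe Bonamy and Micha{\l} Pilipczuk, \emph{Graphs of bounded cliquewidth are polynomially $\chi$-bounded}, Adv. Comb. (2020), Paper No.~8.

\bibitem{Bradac2026}
Domagoj Brada\v c, \emph{Off-diagonal Ramsey numbers}, arXiv:2605.28793, 2026.

\bibitem{CPST2013}
Maria Chudnovsky, Irena Penev, Alex Scott, and Nicolas Trotignon, \emph{Substitution and $\chi$-boundedness}, J. Combin. Theory Ser. B \textbf{103} (2013), 567--586.

\bibitem{DK2012}
Zden\v ek Dvo\v r\'ak and Daniel Kr\'al', \emph{Classes of graphs with small rank decompositions are $\chi$-bounded}, European J. Combin. \textbf{33} (2012), 679--683.

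\bibitem{Fiat1991}
Amos Fiat, Richard~M. Karp, Michael Luby, Lyle~A. McGeoch, Daniel~D. Sleator, and Neal~E. Young, \emph{Competitive paging algorithms}, J. Algorithms \textbf{12} (1991), 685--699.

\bibitem{GN2010}
John Gimbel and Jaroslav Ne\v set\v ril, \emph{Partitions of graphs into cographs}, Discrete Math. \textbf{310} (2010), 3437--3445.

\bibitem{JKO2014}
Jisu Jeong, O-joung Kwon, and Sang-il Oum, \emph{Excluded vertex-minors for graphs of linear rank-width at most $k$}, European J. Combin. \textbf{41} (2014), 242--257.

\bibitem{KS1995}
Frank~R. Kschischang and Vladislav Sorokine, \emph{On the trellis structure of block codes}, IEEE Trans. Inform. Theory \textbf{41} (1995), 1924--1937.

\bibitem{NORS2020}
Jaroslav Ne\v set\v ril, Patrice Ossona de Mendez, Roman Rabinovich, and Sebastian Siebertz, \emph{Linear rankwidth meets stability}, Proc. ACM-SIAM Symposium on Discrete Algorithms (SODA 2020), pp.~1180--1199, arXiv:1911.07748.

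\bibitem{NORS2021}
Jaroslav Ne\v set\v ril, Patrice Ossona de Mendez, Roman Rabinovich, and Sebastian Siebertz, \emph{Classes of graphs with low complexity: the case of classes with bounded linear rankwidth}, European J. Combin. \textbf{91} (2021), 103223, arXiv:1909.01564.

\bibitem{OS2006}
Sang-il Oum and Paul Seymour, \emph{Approximating clique-width and branch-width}, J. Combin. Theory Ser. B \textbf{96} (2006), 514--528.

\bibitem{PS2018}
Cl\'ement Pernet and Arne Storjohann, \emph{Time and space efficient generators for quasiseparable matrices}, J. Symbolic Comput. \textbf{85} (2018), 224--246.

\bibitem{Seinsche1974}
Dieter Seinsche, \emph{On a property of the class of $n$-colorable graphs}, J. Combin. Theory Ser. B \textbf{16} (1974), 191--193.

\end{thebibliography}
\end{document}
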